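\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathcal{FF}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\z}{\mathbf{Z}}
\newcommand{\q}{\mathbf{Q}}
\newcommand{\qp}{\mathbf{Q}_p}
\newcommand{\zp}{\mathbf{Z}_p}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\fX}{\mathfrak{X}}
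\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cohomology over the Fargues--Fontaine curve without motives]{Overconvergent cohomology over the Fargues--Fontaine curve without motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Bras attached a complex on the Fargues--Fontaine curve to every separated quasi-compact smooth rigid space over $\mathbf{C}_p$, and showed that its cohomology sheaves are vector bundles, as conjectured by Scholze. We give a short proof of his theorem, over the same base fields as his. It uses no motives, no log-crystalline cohomology and no condensed mathematics, and it does not assume the finiteness of overconvergent de Rham cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a complete valued extension of $\qp$, let $C$ be its completed algebraic closure, and let $k$ be the residue field of $C$. Put $A_{\inf}=W(\OO_{C^\flat})$. The Fargues--Fontaine curve \cite{FF} is the adic space
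\[ X=Y/\varphi^{\z},\qquad Y=\mathrm{Spa}(A_{\inf},A_{\inf})\setminus V(p[p^\flat]). \]
The space $Y$ is a union of affinoid annuli $Y_I$, indexed by the compact intervals $I\subset\,]0,1[$ with ends in $p^{\q}$. The ring $B_I$ of functions on $Y_I$ is a principal ideal domain. It is the completion of $A_{\inf}[1/p,1/[p^\flat]]$ for the norm $\|\sum[x_n]p^n\|=\sup_{n,\,\rho\in I}|x_n|\rho^n$. Fontaine's element $t=\log[\eps]$ satisfies $\varphi(t)=pt$. Its zeros are simple and make up the fibre of $Y\to X$ over one point $\infty$, with residue field $C$.

For a proper smooth variety over a $p$-adic field, $p$-adic Hodge theory exhibits de Rham cohomology over $C$ as the fibre at $\infty$ of a natural vector bundle on $X$. Scholze \cite[Conj.~6.4]{SICM} predicted that the same holds for the overconvergent de Rham cohomology of quasi-compact smooth rigid spaces. Le Bras \cite{LB} built these bundles from the complexes of \'etale sheaves
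\[ \F_I=L\eta_tR\nu_*\BB_I. \]
Here $\BB_I$ is the pro-\'etale sheaf version of $B_I$, $\nu$ is the projection to the \'etale topos, and $L\eta_t$ is the d\'ecalage functor. The purpose of this text is to give a simpler proof of his result.

\begin{theorem}[Le Bras]\label{main}
There is a contravariant functor $Z\mapsto\FF(Z)$ from quasi-compact smooth rigid spaces over $K$ to $\G_K$-equivariant objects of $D^b(\mathrm{Coh}_X)$, with the following properties. Write $H^i_{\FF}(Z)$ for its cohomology sheaves.
\begin{enumerate}
\item[(i)] If $Z_C$ is affinoid and $(Z_h)_h$ presents an overconvergent structure on it, the complex of sections of $\FF(Z)$ over $Y_I$ is $\varinjlim_hR\Gamma(Z_h,\F_I)$. If $Z$ is proper, it is $R\Gamma(Z_C,\F_I)$.
\item[(ii)] $\FF$ satisfies \'etale descent and is invariant under product with the closed unit disc. Thus it factors through rigid analytic motives.
\item[(iii)] $H^i_{\FF}(Z)=0$ unless $0\le i\le2\dim Z$. The derived fibre of $\FF(Z)$ at $\infty$ is the de Rham cohomology of any overconvergent structure on $Z_C$.
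\item[(iv)] If $C$ is the completed algebraic closure of $W(k)[1/p]$, each $H^i_{\FF}(Z)$ is a vector bundle.
\item[(v)] If $K$ is discretely valued with perfect residue field and $Z$ is proper, $H^i_{\FF}(Z)$ is the equivariant bundle attached to $D_{\rm pst}(H^i_{\et}(Z_C,\qp))$. When $Z$ has a proper semi-stable model, this is the bundle attached to Hyodo--Kato cohomology.
\end{enumerate}
\end{theorem}

The proof in \cite{LB} goes through three theorems on rigid motives: their equivalence with overconvergent motives \cite{Vez}, their generation by proper smooth varieties \cite{Ayoub}, and the descent of compact motives to a discretely valued field. It also needs the finiteness of overconvergent de Rham cohomology and a comparison with it over $B_{\dR}^+$. Two other approaches have appeared since, both with wider aims. Le Bras and Vezzani \cite{LBV} spread a motive over the curve and take its relative de Rham cohomology in solid modules. This works in families and gives vector bundles for every $C$, an extension which we do not reprove. Bosco \cite{Bosco} uses log-crystalline cohomology and condensed mathematics to compare Le Bras's theory with Hyodo--Kato cohomology for all dagger varieties. The relation between these constructions is studied in \cite{Cao}.

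Our argument works with the sheaves $\F_I$ throughout. It has four steps.

(a) Invariance under the disc can be checked modulo $t$, where it is the usual Poincar\'e lemma, and after inverting $t$. In the second case we slip an annulus between two nested discs and write down a primitive. No d\'ecalage has to be computed.

(b) By (a), adding a coordinate to an embedding of $Z$ does not change the restriction of $\F_I$ to $Z$. Using all functions on $Z$ as coordinates then gives a functorial overconvergent theory.

(c) On a semi-stable formal scheme, removing a nowhere dense subset of the special fibre changes the cohomology by something of finite type, by induction on the dimension. Alterations then reduce finiteness to the proper case.

(d) Although $Z_C$ need not descend to a discretely valued field, its cohomology is a filtered colimit of cohomologies of finite diagrams of Weierstrass domains, and these diagrams do descend. For them the Galois action excludes torsion, even at $\infty$. Finally, a filtered colimit of torsion-free modules is torsion-free.

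Apart from foundational material, the proof of (i)--(iv) quotes Scholze's primitive comparison theorem, the alteration theorems of de Jong and Temkin, Tate's theorem on $C(r)$, and the description of the finite Galois orbits on $X$. Each is stated where it is used. Alterations also underlie the earlier proofs, through the theory of motives or the construction of Hyodo--Kato cohomology.

\begin{remark}
Several ingredients come from earlier work. The complexes $\F_I$, the plan of reducing to the proper case through disc invariance, and the use of Galois orbits away from $\infty$ are due to Le Bras. The expansion in monomials in (a) is the standard one of \cite{BMS}. The colimit over all coordinates in (b) is borrowed from \cite[\S13]{BMS}, and the mechanism behind Lemma \ref{coordinate} is familiar from \cite{SBerk} and \cite{ABLRS}. Step (c) is a version of Ayoub's generation theorem for a single cohomology theory. It follows the pattern of the finiteness proofs by alterations \cite{Berthelot,GK,Ayoub}, with an excision argument taken from the purity theorem of \cite{MV}. Killing a boundary map by a Tate twist, as in (d), goes back to Faltings \cite{Faltings}.
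\end{remark}

\textit{Plan of the text.} Sections \ref{periods}, \ref{dagger}, \ref{finiteness} and \ref{construction} carry out steps (a), (b), (c) and (d). Section \ref{relation} proves (v).

\medskip

\textit{Conventions and notations.} Rigid spaces are separated and taut, and live over $C$ unless stated otherwise. Cohomology is pro-\'etale for period sheaves and \'etale for the other sheaves. For a complex $E$, the quotient $E/t$ is derived. Radii belong to $p^{\q}$, $\D_r$ is the closed disc of radius $r$, and $\D=\D_1$. The absolute Galois group of a field $F$ is $\G_F$.

\section{Period sheaves on discs and on proper spaces}\label{periods}

We start from the basic properties of $\BB_I$, for which see \cite{KL}. On an affinoid perfectoid $S=\mathrm{Spa}(R,R^+)$ over $C$ it has no higher cohomology. Its sections are defined like $B_I$, with $R^{\flat+}$ in place of $\OO_{C^\flat}$; equivalently,
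\[ \BB_I(S)=\big(W(R^{\flat+})\,\widehat\otimes_{A_{\inf}}B_I^\circ\big)[1/p]. \]
The sheaf $\BB_I$ has no $t$-torsion, and $\BB_I/t$ is a product of copies of $\widehat\OO$ indexed by the finitely many zeros of $t$ in $Y_I$.

A \emph{toric chart} on an affinoid $U$ is a map to the torus $\{|x_1|=\dots=|x_n|=1\}$ composed of rational embeddings and finite \'etale maps. Extracting $p$-power roots of the $x_j$ gives an affinoid perfectoid $\zp^n$-cover $U_\infty$, and $R\Gamma(U,\BB_I)$ is the Koszul complex of $\zp^n$ acting on $\BB_I(U_\infty)$. In particular it lies in degrees $[0,n]$.

We regard $\F_I$ as a complex in degrees $\geq0$ on the big \'etale site of smooth rigid spaces. The next statement contains all we need about $L\eta_t$.

\begin{proposition}\label{modt}
\textup{(i)} There is a natural map $\F_I\to R\nu_*\BB_I$. On spaces of dimension $n$ it has an inverse up to multiplication by $t^n$.

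\textup{(ii)} $\F_I/t$ is canonically a product of copies of the de Rham complex $\Omega^\bullet$, indexed by the zeros of $t$ in $Y_I$.
\end{proposition}

\begin{proof}
Part (i) holds for the d\'ecalage of any complex in degrees $[0,n]$ whose $H^0$ has no $t$-torsion \cite[Lem.~6.9, 6.10]{BMS}.

By \cite[Prop.~6.12, Lem.~6.13]{BMS}, $\F_I/t$ is the differential graded algebra with terms $R^j\nu_*(t^j\BB_I/t^{j+1}\BB_I)$ and Bockstein differential $\beta$. It splits according to the zeros of $t$, and Frobenius reduces us to the factor defined by Fontaine's map $\theta$. By \cite[Prop.~3.23, Lem.~3.24]{SCDM}, the terms $R^j\nu_*\widehat\OO(j)$ of this factor form the exterior algebra $\Omega^*$, with the Kummer class of a unit $u$ corresponding to $du/u$. Pro-\'etale locally $u$ lifts to $[u^\flat]$. Two such lifts differ by the factor $[\eps]^c\equiv1+ct$ modulo $(\ker\theta)^2$, where $c$ is the Kummer cocycle. Hence $\beta(u)=du$. Units and their differentials locally generate the ring $\Omega^*$, so $\beta=d$.
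\end{proof}

We will use several times that a map of complexes of $B_I$-modules is a quasi-isomorphism if it is one modulo $t$ and after inverting $t$.

\begin{proposition}\label{poincare}
For $U$ smooth and quasi-compact, pull-back gives a quasi-isomorphism
\[ R\Gamma(U,\F_I)\simeq\varinjlim_{r>1}R\Gamma(U\times\D_r,\F_I). \]
\end{proposition}

\begin{proof}
We may assume $U$ affinoid. Modulo $t$ this is the Poincar\'e lemma for de Rham complexes: a power series converging on $\D_r$ can be integrated term by term on any smaller disc.

After inverting $t$ we may replace $\F_I$ by $\BB_I$. The spectral sequence of a pro-\'etale hypercover then allows us to replace $U$ by an affinoid perfectoid $S$. So it suffices to show that, for $r'<r$, the image of
\[ H^i(S\times\D_r,\BB_I)\to H^i(S\times\D_{r'},\BB_I) \]
is $\BB_I(S)$ for $i=0$ and is killed by $t$ for $i>0$. Put $s=\sqrt{r/r'}$. After an affine change of coordinate, the two discs are the outer terms of
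\[ D'=\{|x-1|\le s^{-1}\}\ \subset\ A=\{s^{-1}\le|x|\le s\}\ \subset\ \{|x-1|\le s\}. \]
It is therefore enough to consider classes coming from $S\times A$.

Let $A_\infty$ and $D'_\infty$ be the $\zp$-covers obtained by extracting $p$-power roots of $x$, and put $T=[x^\flat]$. The cohomology of $S\times A$ is that of the two-term complex given by $\gamma-1$ acting on
\[ \BB_I(S\times A_\infty)=\Big\{\sum_{a\in\z[1/p]}b_aT^a\ :\ b_a\in\BB_I(S),\ \|b_a\|\,s^{|a|}\to0\Big\}, \]
where $\gamma T^a=[\eps^a]T^a$ and $|a|$ is the archimedean absolute value.

For $a\neq0$, we claim that $u_a=t/([\eps^a]-1)$ belongs to $B_I$, with norm bounded by a polynomial in $|a|$. If $a\in\z$, this follows from
\[ u_a=\frac1a\sum_{j\ge0}\frac{(1-[\eps^a])^j}{j+1},\qquad\|[\eps^a]-1\|\le\|[\eps]-1\|<1. \]
If $a\notin\z$, then $1/a\in\zp$, so $[\eps^a]-1$ divides $[\eps]-1$ in $A_{\inf}$ and $\|u_a\|\le\|u_1\|$.

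In particular $[\eps^a]-1$ is not a zero divisor in $\BB_I(S)$, so the kernel of $\gamma-1$ is $\BB_I(S)$. Now let $f=\sum b_aT^a$ represent a class of degree $1$. On $S\times D'_\infty$ we have $\|T^a\|=1$ and $\|T-1\|<1$. Hence
\[ g=b_0\log T+\sum_{a\neq0}u_ab_aT^a \]
converges in $\BB_I(S\times D'_\infty)$, and $(\gamma-1)g=tf$.
\end{proof}

\begin{definition}
A \emph{system} is a family of $B_I$-modules $M_I$ with compatible $B_J$-linear maps $M_J\to M_I$ for $I\subset J$. It is \emph{coherent} if each $M_I$ is of finite type and $M_J\otimes_{B_J}B_I\simeq M_I$, that is, if it comes from a coherent sheaf on $Y$. A complex of systems is coherent if its cohomology groups are.
\end{definition}

The rings $B_I$ are noetherian and the maps $B_J\to B_I$ are flat. So coherent systems are stable under kernels, cokernels and extensions, hence also under direct summands.

\begin{proposition}\label{proper}
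If $Q$ is smooth and proper, then $(R\Gamma(Q,\F_I))_I$ is coherent.
\end{proposition}

\begin{proof}
The primitive comparison theorem (\cite{SHodge}, in the form \cite[Th.~5.1, 5.7]{BMS}) says that $R\Gamma_{\et}(Q,\zp)$ is perfect and that the cone of $R\Gamma_{\et}(Q,\zp)\otimes A_{\inf}\to R\Gamma(Q,\mathbb{A}_{\inf})$ has cohomology killed by $[p^\flat]$. Apply the functor $(-\,\widehat\otimes^L_{A_{\inf}}B_I^\circ)[1/p]$, which inverts $[p^\flat]$. It turns the cohomology of $\mathbb{A}_{\inf}$ into that of $\BB_I$: this is visible on Koszul complexes when there is a toric chart, and follows for $Q$ by Mayer--Vietoris. We get
\begin{equation}\label{primitive}
H^i(Q,\BB_I)=H^i_{\et}(Q,\qp)\otimes_{\qp}B_I.
\end{equation}

Let $M=H^i(Q,\F_I)$ and $n=\dim Q$. By Proposition \ref{modt}(i), $M$ maps to the finite module \eqref{primitive} with kernel contained in $M[t^n]$. By Proposition \ref{modt}(ii), $M[t]$ is a quotient of a finite sum of copies of $H^{i-1}_{\dR}(Q)$, which is finite dimensional by Kiehl's finiteness theorem. So $M[t^n]$ is of finite type, and so is $M$. The base change map for $I\subset J$ is a quasi-isomorphism modulo $t$ by Proposition \ref{modt}(ii), and after inverting $t$ by \eqref{primitive}.
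\end{proof}

\section{Overconvergent sheaves attached to period sheaves}\label{dagger}

Choose an injective resolution of the family $(\F_I)_I$, viewed as a complex of sheaves of systems with Frobenius. The constructions below are then compatible with $\varphi$ and with change of $I$, and we drop the index $I$.

In this section rigid spaces are also viewed as Berkovich spaces. The letter $M$ always denotes a smooth space \emph{without boundary}, for instance an affine space, a proper smooth space, or the interior of a smooth affinoid. Let $\F_M$ be the restriction of $\F$ to Berkovich's \'etale site of $M$. It has the same cohomology as $\F$ on each object of that site, and a morphism $q:M'\to M$ gives a map $q^*\F_M\to\F_{M'}$. We recall three general facts.
\begin{itemize}
\item[(B1)] Finite \'etale covers of the germ of $M$ at a point $x$ correspond to finite \'etale algebras over the completed residue field $\HH(x)$ \cite[Th.~3.4.1]{Ber93}.
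\item[(B2)] Let $Z$ be a compact analytic domain in $M$, or a closed subspace of one. The cohomology of the restriction to $Z$ of an \'etale sheaf on $M$ is the colimit of its cohomology on the open neighbourhoods of $Z$ \cite[4.3.4, 4.3.5]{Ber93}.
\item[(B3)] Pull-back from Berkovich's \'etale site to the rigid \'etale site commutes with inverse images and preserves cohomology in all degrees (\cite[Th.~3.3]{Ber94}, \cite[\S8.3]{Huber}). We omit it from the notation.
\end{itemize}

Say that $f:Z\to M$ is \emph{residually finite} if all the extensions $\HH(z)/\HH(f(z))$ are finite. The embeddings in (B2) are examples.

\begin{lemma}\label{coordinate}
If $f:Z\to M$ is residually finite and $g:Z\to M'$ is any morphism, then $f^*\F_M\to(f,g)^*\F_{M\times M'}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We check this at a geometric point of $Z$. As $M'$ is locally \'etale over an affine space, induction reduces us to $M'=\A^1$, with coordinate $\tau$. Let $\bar x$ and $\bar y$ be the images of our point in $M$ and $M\times\A^1$. We must compare the stalks of $\F_M$ at $\bar x$ and of $\F_{M\times\A^1}$ at $\bar y$.

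By (B1) and residual finiteness, there is a cofinal family of \'etale neighbourhoods $(N,y)$ of $\bar y$ of the following form: $N$ is open in $M_1\times\A^1$, where $(M_1,x)$ is an \'etale neighbourhood of $\bar x$, and $y$ is a rational point $c\in\HH(x)$ of the fibre over $x$. In that fibre, $N$ contains a closed disc about $c$, of radius $\delta$ say. Pick $\delta'<\delta$ and a function $c_0$ near $x$ with $|c_0(x)-c|<\delta'$. By compactness there is an affinoid neighbourhood $V$ of $x$ such that $N$ contains
\[ \{v\in V,\ |\tau-c_0(v)|\le\delta\}\simeq V\times\D_\delta. \]
The smaller tube $V\times\D_{\delta'}$ is still a neighbourhood of $y$. By Proposition \ref{poincare}, the restriction to it of any class on $N$ comes from $V$. This gives surjectivity on cohomology. A class on $M_1$ which vanishes on $N$ vanishes on $V$, by pull-back along the section $c_0$. This gives injectivity.
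\end{proof}

Let $U$ be a smooth affinoid. A finite subset $\Sigma\subset\OO(U)$ defines a map $e_\Sigma:U\to\A^\Sigma$, which is residually finite once $\Sigma$ contains a set of affinoid generators.

\begin{definition}
Let $\F^\dagger$ be the complex of sheaves on the big \'etale site of smooth rigid spaces associated with the complex of presheaves on affinoids
\[ U\mapsto\varinjlim_{\Sigma\subset\OO(U)}\Gamma(U,e_\Sigma^*\F_{\A^\Sigma}). \]
\end{definition}

A map $U'\to U$ acts by sending $\Sigma$ to its image $\Sigma'\subset\OO(U')$ and pulling back along $\A^{\Sigma'}\to\A^\Sigma$.

\begin{proposition}\label{germ}
Let $Z$ be smooth and quasi-compact and let $f:Z\to M$ be residually finite. Then $\F^\dagger|_Z\simeq f^*\F_M$, naturally in $f:Z\to M$. In particular, if $Z\subset M$ is as in \textup{(B2)}, then
\begin{equation}\label{neighbourhoods}
R\Gamma(Z,\F^\dagger)\simeq\varinjlim_NR\Gamma(N,\F),
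\end{equation}
where $N$ runs through the open neighbourhoods of $Z$ in $M$. If $Z$ is proper, then $R\Gamma(Z,\F^\dagger)\simeq R\Gamma(Z,\F)$.
\end{proposition}

\begin{proof}
Both complexes map to the one associated with
\[ U\mapsto\varinjlim_{\Sigma\subset\OO(U)}\Gamma(U,(f,e_\Sigma)^*\F_{M\times\A^\Sigma}), \]
for $U$ affinoid and \'etale over $Z$. A cocycle in the cone of either map comes locally from a single $\Sigma$, and we may take $e_\Sigma$ residually finite. It is then locally a coboundary, by Lemma \ref{coordinate} applied to $f|_U$ or to $e_\Sigma$. Formula \eqref{neighbourhoods} follows from (B2) and (B3). For proper $Z$, take $M=Z$.
\end{proof}

Call an affinoid $U$ \emph{small} if it is a rational domain contained in the interior of an affinoid with a toric chart. It then has a fundamental system of neighbourhoods $U_h$ with toric charts. Small affinoids form a basis of every smooth rigid space. Indeed, a smooth affinoid is a domain in a smooth algebraic variety \cite[Th.~7]{Elkik}. Each Berkovich point of that variety has a neighbourhood finite \'etale over a rational domain in a polydisc, and a polydisc is a rational domain in the torus.

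\begin{corollary}\label{disc}
For $Z$ smooth and quasi-compact, $R\Gamma(Z,\F^\dagger)\simeq R\Gamma(Z\times\D,\F^\dagger)$.
\end{corollary}

\begin{proof}
The question is local, so let $Z=U$ be small. The $U_h\times\D_r$ with $r>1$ form a fundamental system of neighbourhoods of $U\times\D$. Apply \eqref{neighbourhoods} and Proposition \ref{poincare}.
\end{proof}

\begin{remark}\label{motives}
The corollary says that $\F^\dagger$ is local for the localization which defines rigid motives. So $R\Gamma(Z,\F^\dagger)$ is the complex of maps from the motive of $Z$ to $\F^\dagger$. By \eqref{neighbourhoods}, the restriction of $\F^\dagger$ to overconvergent affinoids is the complex used in \cite[\S4]{LB}. The theory of \cite{LB} is defined as the unique motivic extension of that complex, so it agrees with ours.
\end{remark}

\section{Finiteness}\label{finiteness}

From now on $R\Gamma(Z)$ denotes the complex of systems $(R\Gamma(Z,\F_I^\dagger))_I$. We show that it is coherent, using only \'etale descent, Corollary \ref{disc} and the proper case.

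A quasi-compact separated formal $\OO_C$-scheme is \emph{strictly semi-stable} if it is Zariski locally smooth over
\[ \fS_r=\mathrm{Spf}\ \OO_C\langle x_0,\dots,x_r\rangle/(x_0\cdots x_r-\pi) \]
for some $r\ge0$ and some $\pi$ with $0<|\pi|<1$. Note that the locus $x_r\neq0$ in $\fS_r$ is isomorphic to $\fS_{r-1}\times\widehat{\mathbf{G}}_m$. Here are the two alteration theorems.
\begin{itemize}
\item[(A1)] Every quasi-compact smooth rigid space over $C$ has an \'etale cover by the generic fibre of a strictly semi-stable formal scheme \cite[Th.~3.4.1]{Temkin}.
\item[(A2)] Let $\mathcal{U}$ be an integral separated flat $W(k)$-scheme of finite type. There are a finite extension of discrete valuation rings $W(k)\subset R$ and an alteration $\mathcal{U}'\to\mathcal{U}$ such that $\mathcal{U}'$ is open in a projective strictly semi-stable $R$-scheme \cite[Th.~6.5]{dJ}.
\end{itemize}

Call a quasi-compact smooth space $Z$ \emph{good} if $R\Gamma(Z\times Q)$ is coherent for every proper smooth $Q$. Proper smooth spaces are good, by Propositions \ref{proper} and \ref{germ}. A space is good if it has a finite open cover all of whose intersections are good.

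\begin{lemma}\label{model}
Let $\fS=\fS_r\times\widehat\A^m$, and let $o$ be the origin of its special fibre. If $V$ is good, then so are $V\times\fS_\eta$ and $V\times(\fS\setminus o)_\eta$.
\end{lemma}

\begin{proof}
The space $V\times\D$ is good by Corollary \ref{disc}. If $g$ is a unit on $V$ with $|g|\le1$, the relative annulus $\{|g|\le|x|\le1\}$ over $V$ is good by Mayer--Vietoris. Indeed, it is the intersection of $\{|x|\le1\}$ and $\{|x|\ge|g|\}$, two copies of $V\times\D$ which cover the good space $V\times\mathbf{P}^1$.

Now $\fS_{r,\eta}=\{(x_1,\dots,x_r)\in\D^r:|x_1\cdots x_r|\ge|\pi|\}$ is such an annulus over $\fS_{r-1,\eta}$, with $g=\pi/(x_1\cdots x_{r-1})$. So the product of $V$ with the generic fibre of any $\fS_a\times\widehat\A^b\times\widehat{\mathbf{G}}_m^c$ is good. Finally, $\fS\setminus o$ is covered by the loci where one coordinate is invertible, and their non-empty intersections are of this form.
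\end{proof}

\begin{lemma}\label{dense}
Assume that all quasi-compact smooth spaces of dimension $<n$ are good. Let $\fX$ be strictly semi-stable of pure relative dimension $n$, and let $\fX'\subset\fX$ be open. If $\fX_\eta$ is good, then so is $\fX'_\eta$. The converse holds if $\fX'$ is dense.
\end{lemma}

\begin{proof}
The disjoint union of $\fX'$ and the complement of its closure is a dense open. Since direct summands of coherent systems are coherent, it suffices to prove both directions for $\fX'$ dense.

Fix $Q$. For a reduced closed subscheme $T\subset\fX_k$, let $R\Gamma_T(\fX)$ be the fibre of
\[ R\Gamma(\fX_\eta\times Q)\to R\Gamma((\fX\setminus T)_\eta\times Q). \]
This is the cohomology with supports in $T$ of a complex of \'etale sheaves on $\fX_k$, namely the direct image of $\F^\dagger$ from $\fX_\eta\times Q$. So it satisfies excision: it is unchanged by an \'etale map which is an isomorphism over $T$. We must show that it is coherent when $\dim T<n$. For $\fU\subset\fX$ open there is a triangle
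\[ R\Gamma_{T\setminus\fU}(\fX)\to R\Gamma_T(\fX)\to R\Gamma_{T\cap\fU}(\fU). \]
By noetherian induction on $T$, we may thus replace $\fX$ by any open subset meeting $T$.

We can then assume that $T$ is smooth and irreducible of dimension $d<n$, and that $\fX$ is smooth over $\fS_r$. If some $x_j$ does not vanish identically on $T$, we invert it and lower $r$. So we can assume that $T$ lies in the fibre over the origin of $\fS_r$, which is a smooth $k$-scheme. Locally on this fibre, choose \'etale coordinates $y_1,\dots,y_m,z_1,\dots,z_d$ such that $T=\{y=0\}$, and lift them to $\fX$. After shrinking we get an \'etale map
\[ \fX\to\fS\times\widehat\A^d,\qquad\fS=\fS_r\times\widehat\A^m, \]
under which $T$ is the inverse image of $o\times\A^d_k$.

Let $\fV\to\widehat\A^d$ be the \'etale lift of $T\to\A^d_k$. Then $\fX\times_{\widehat\A^d}\fV$ is \'etale over both $\fX$ and $\fS\times\fV$, and the inverse images of $T$ and of $o\times T$ are both equal to $T\times_{\A^d_k}T$. Remove the part of the latter which lies off the diagonal; it is closed. Excision gives
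\[ R\Gamma_T(\fX)\simeq R\Gamma_{o\times T}(\fS\times\fV). \]
As $\fV_\eta$ has dimension $d<n$, it is good, and the right side is coherent by Lemma \ref{model}.
\end{proof}

\begin{theorem}\label{coherent}
For every quasi-compact smooth $Z$, the complex $R\Gamma(Z)$ is coherent.
\end{theorem}

\begin{proof}
We show that $Z$ is good by induction on its dimension $n$, which we may assume pure. By (A1), $Z$ has an \'etale hypercover whose terms are generic fibres of strictly semi-stable formal schemes. Its spectral sequence lies in the first quadrant, so we may assume that $Z=\fX_\eta$ is such a generic fibre.

Fix an embedding $W(k)\subset\OO_C$ inducing the identity on $k$. By Lemma \ref{dense} we may replace $\fX$ by a dense open, and treat the components of that open separately. So we may assume $\fX$ connected and \'etale over $\widehat\A^n$, with special fibre given by a standard \'etale presentation. Lifting this presentation, we see that $\fX$ is the completion of $\mathcal{U}\otimes_{W(k)}\OO_C$ for a smooth integral affine $W(k)$-scheme $\mathcal{U}$.

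Take $R$ and $\mathcal{U}'$ as in (A2), and embed $R$ in $\OO_C$ over $W(k)$. The scheme $\mathcal{U}_R$ is regular and connected, and $\mathcal{U}'\to\mathcal{U}_R$ is an alteration. The local ring of $\mathcal{U}_R$ at the generic point of its special fibre is a discrete valuation ring of characteristic $0$. Hence, over a neighbourhood of this point, the alteration is finite, and \'etale after inverting $p$. Shrinking $\fX$ once more and completing, we obtain a finite \'etale surjection $\fU'_\eta\to\fX_\eta$, where $\fU'$ is open in a proper strictly semi-stable formal scheme. By Lemma \ref{dense} and the proper case, $\fU'_\eta$ is good. The trace map, divided by the degree, makes $R\Gamma(\fX_\eta\times Q)$ a direct summand of $R\Gamma(\fU'_\eta\times Q)$. So $\fX_\eta$ is good.
\end{proof}

\section{The cohomology theory $\FF$}\label{construction}

Let $Z$ be a quasi-compact smooth rigid space of dimension $n$ over $K$.

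\begin{proposition}\label{vanishing}
$H^i(Z_C,\F_I^\dagger)=0$ unless $0\le i\le2n$.
\end{proposition}

\begin{proof}
Let $U\subset Z_C$ be small and put $E=R\Gamma(U,\F_I^\dagger)=\varinjlim_hR\Gamma(U_h,\F_I)$. By Proposition \ref{modt}, $E[1/t]$ is computed by Koszul complexes and $E/t$ by de Rham complexes of affinoids, so both lie in degrees $\le n$. For $j>n$, the finite module $H^j(E)$ is thus $t$-power torsion and $t$-divisible, hence zero. Small affinoids form a basis, and the analytic topology of $Z_C$ has cohomological dimension $\le n$ \cite[Prop.~2.5.8]{dJvdP}. The Leray spectral sequence concludes.
\end{proof}

The complexes $R\Gamma(Z_C,\F_I^\dagger)$ are therefore perfect, and compatible with change of $I$ and with $\varphi$. They define a $\varphi$-equivariant perfect complex on $Y$, that is, a perfect complex on $X$.

\begin{definition}
Let $\FF(Z)\in D^b(\mathrm{Coh}_X)$ be this complex.\footnote{By GAGA, perfect complexes on $X$ are the same as on the algebraic curve, which is a regular noetherian scheme of dimension one.} It is $\G_K$-equivariant by transport of structure.
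\end{definition}

Parts (i) and (ii) of Theorem \ref{main} are Proposition \ref{germ}, Corollary \ref{disc} and Remark \ref{motives}. By Proposition \ref{modt}(ii) and \eqref{neighbourhoods}, the fibre at $\infty$ is functorially the de Rham complex on overconvergent affinoids. A \v{C}ech cover extends this to any overconvergent structure. Together with Proposition \ref{vanishing}, this gives (iii).

\begin{remark}
The same construction can be made with $\BB=\varprojlim\BB_I$ or $\BB_{\dR}^+$ in place of $\BB_I$, as in \cite{LB}. It gives the global sections of $H^i_{\FF}(Z)$ on $Y$ in the first case, and its completion at $\infty$ in the second. Indeed, the primitives in the proof of Proposition \ref{poincare} are given by linear formulas independent of $I$, so that proposition and Section \ref{dagger} apply to these two sheaves. Add to the data of a system a module over $B=\OO(Y)$ and one over $B_{\dR}^+$, and require of a coherent system that they be its limit and its completion. Both operations are exact on coherent systems. So Section \ref{finiteness} reduces the claim to proper spaces, where it holds modulo $t$ and after inverting $t$ by Proposition \ref{modt} and \eqref{primitive}.
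\end{remark}

We turn to (iv). In the next two lemmas, $F$ is a complete discretely valued extension of $\qp$ with perfect residue field, and $C$ is its completed algebraic closure. We use two facts about $\G_F$.
\begin{itemize}
\item[(G1)] $C(r)^{\G_F}=0$ for every integer $r\neq0$ \cite[\S3.3]{Tate}.
\item[(G2)] The only classical point of $X$ with finite $\G_F$-orbit is $\infty$ \cite[Prop.~10.1.1]{FF}.
\end{itemize}
A finite dimensional semi-linear $C$-representation of $\G_F$ is \emph{trivial} if it is spanned by invariant vectors. Quotients and subrepresentations of a trivial representation are trivial.

\begin{lemma}\label{galois}
Let $\mathcal{E}$ be a $\G_F$-equivariant object of $D^b(\mathrm{Coh}_X)$. If the cohomology groups of its derived fibre at $\infty$ are trivial representations, then its cohomology sheaves are vector bundles.
\end{lemma}

\begin{proof}
The torsion of $H^i(\mathcal{E})$ has finite $\G_F$-stable support, so it is concentrated at $\infty$ by (G2). Let $E$ be the completion of $\mathcal{E}$ at $\infty$, a complex of $B_{\dR}^+$-modules, and let $N$ be the torsion submodule of $H^i(E)$. The triangle $E(1)\xrightarrow{t}E\to E/t$ gives equivariant maps
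\[ N/tN\hookrightarrow H^i(E/t),\qquad H^{i-1}(E/t)\twoheadrightarrow N[t](1). \]
So $N/tN$ and $N[t](1)$ are trivial. Suppose $N\neq0$, and let $r\ge1$ be minimal with $t^rN=0$. Multiplication by $t^{r-1}$ is a non-zero equivariant map $(N/tN)(r)\to N[t](1)$, contradicting (G1).
\end{proof}

\begin{lemma}\label{banach}
Let $E_1\to E_2\to\cdots$ be continuous maps of complexes of $F$-Banach spaces. If $H=\varinjlim_hH^i(E_h\widehat\otimes_FC)$ is finite dimensional over $C$, then it is a trivial representation.
\end{lemma}

\begin{proof}
Fix $h$ and let $A$ be the space of $i$-cocycles of $E_h$. Since $C$ is isomorphic to a space of null families over $F$, the space of $i$-cocycles of $E_h\widehat\otimes C$ is $A\widehat\otimes C$. Its dense subspace $A\otimes C$ is spanned by invariants. So it suffices to show that $\lambda:A\widehat\otimes C\to H$ is continuous.

Let $L$ be a complement of $\ker\lambda$; it is finite dimensional. For $j\ge h$, let $A_j$ be the Banach space of pairs $(a,b)\in(A\widehat\otimes C)\times(E_j^{i-1}\widehat\otimes C)$ such that $a$ maps to $db$. The images of the maps $A_j\oplus L\to A\widehat\otimes C$ cover the target. By Baire's theorem and the open mapping theorem, one of these maps is surjective and open. Its composite with $\lambda$ factors through the projection to $L$, so it is continuous. Hence $\lambda$ is continuous.
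\end{proof}

\begin{theorem}\label{bundle}
If $C$ is the completed algebraic closure of $F_0=W(k)[1/p]$, then $H^i_{\FF}(Z)$ is a vector bundle for all $i$.
\end{theorem}

\begin{proof}
Choose a finite affinoid cover $(U_j)$ of $Z_C$ and closed immersions $U_j\subset\D^{m_j}$. For a non-empty set $J$ of indices, $U_J=\bigcap_{j\in J}U_j$ is a closed subspace of $\D^{m_J}=\prod_{j\in J}\D^{m_j}$, because $Z$ is separated.

Consider the families $P=(P_J)_J$ in which $P_J$ is a finite set of polynomials on $\A^{m_J}$, with coefficients in $\overline{F}_0$ and bounded by $1$ on $U_J$. We ask that $P_J$ contain the coordinates, and contain $P_{J'}$ whenever $J'\subset J$. These families are filtered by inclusion. For $r\geq1$ put
\[ V_J(r)=\{\,|f|\le r\ \text{ for all }f\in P_J\,\}\subset\A^{m_J},\qquad V_J=V_J(1). \]
The coordinate projections make $(V_J(r))_J$ a diagram of smooth affinoids, which receives a map from the diagram $(U_J)_J$. Let $\mathcal{E}_P$ be the total complex of
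\[ \bigoplus_{|J|=1}\FF(V_J)\to\bigoplus_{|J|=2}\FF(V_J)\to\cdots, \]
formed with the sections of a fixed injective resolution of $\F^\dagger$. It belongs to $D^b(\mathrm{Coh}_X)$.

The family $P$ is defined over a finite extension $F$ of $F_0$, so $\mathcal{E}_P$ is $\G_F$-equivariant. Its fibre at $\infty$ has finite dimensional cohomology. This fibre is the colimit, as $r$ decreases to $1$, of the total complexes of the $\Omega^\bullet(V_J(r))$, which are completed base changes of complexes of $F$-Banach spaces. By Lemmas \ref{banach} and \ref{galois}, each $H^i(\mathcal{E}_P)$ is a vector bundle.

Next, $\bigcap_PV_J=U_J$ as sets of Berkovich points. Indeed, if $v\in\D^{m_J}\setminus U_J$, some $f$ in the ideal of $U_J$ has $|f(v)|>1$. Any polynomial over $\overline{F}_0$ within distance $1$ of $f$ is then bounded by $1$ on $U_J$ but not at $v$. By compactness, every open neighbourhood of $U_J$ contains some $V_J$. So \eqref{neighbourhoods} gives $R\Gamma(U_J)\simeq\varinjlim_PR\Gamma(V_J)$. By descent for the cover $(U_j)$, we obtain
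\[ H^i(Z_C,\F_I^\dagger)=\varinjlim_P\Gamma(Y_I,H^i(\mathcal{E}_P)). \]
The right side is a torsion-free $B_I$-module. The left side is of finite type by Theorem \ref{coherent}. As $B_I$ is principal, this module is free.
\end{proof}

\section{Relation with Hyodo--Kato cohomology}\label{relation}

It remains to prove part (v) of Theorem \ref{main}. Let $K$ be discretely valued with perfect residue field, let $Z$ be proper and smooth over $K$, and put $H=H^i_{\et}(Z_C,\qp)$. This representation is de Rham \cite{SHodge}, hence potentially semi-stable \cite{Berger}. The equivariant bundle $\mathcal{E}(D_{\rm pst}(H))$ of \cite[Ch.~10]{FF} is then the modification of $H\otimes\OO_X$ at $\infty$ defined by the lattice
\[ \Lambda'=D_{\dR}(H)\otimes_KB_{\dR}^+\subset H\otimes_{\qp}B_{\dR}. \]

\begin{proposition}
There is a $\G_K$-equivariant isomorphism $H^i_{\FF}(Z)\simeq\mathcal{E}(D_{\rm pst}(H))$.
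\end{proposition}

\begin{proof}
Theorem \ref{bundle} applies, so all the $H^j_{\FF}(Z)$ are vector bundles. Proposition \ref{modt}(i) and \eqref{primitive} give an equivariant map $H^i_{\FF}(Z)\to H\otimes\OO_X$ which is an isomorphism away from $\infty$. So $H^i_{\FF}(Z)$ is the modification defined by a $\G_K$-stable lattice $\Lambda$. By Theorem \ref{main}(iii), $\Lambda/t\Lambda=H^i_{\dR}(Z)\otimes_KC$. This is a trivial representation, as is $\Lambda'/t\Lambda'$.

We may assume $H\neq0$. Let $r$ be the largest integer with $\Lambda\subset t^r\Lambda'$. The induced map $\Lambda/t\Lambda\to(\Lambda'/t\Lambda')(r)$ is non-zero, so $r=0$ by (G1). Thus $\Lambda\subset\Lambda'$, and by symmetry $\Lambda=\Lambda'$.
\end{proof}

If $Z$ has a proper semi-stable formal model over $\OO_K$, the semi-stable comparison theorem \cite{CN} says that $H$ is semi-stable and that $D_{\rm st}(H)$ is the Hyodo--Kato cohomology of the special fibre. This completes the proof of Theorem \ref{main}.

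\end{document}
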